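\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[A Short Construction of UDS in Carnot Groups]{A Short Construction of Universal Differentiability Sets in Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinamonti and Speight proved that a Carnot group with a ball of uniformly deformable directions, such as a model filiform group, contains a set of Hausdorff dimension one in which every real-valued Lipschitz function has a point of differentiability. We give a short, self-contained proof. It requires only that the Carnot-Carath\'eodory distance be differentiable at $\exp(E)$ for an open set of horizontal vectors $E$. We maximize a penalized directional derivative and integrate the resulting inequality along a curve.
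\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, a Lipschitz function $f\colon\bbR^n\to\bbR$ can fail to be differentiable only on a Lebesgue null set. On the line, every null set is contained in such an exceptional set \cite{Zah46}. Preiss \cite{Pre90} discovered that this is false for $n\geq2$: some null sets contain a point of differentiability of every real-valued Lipschitz function. Sets with this property are called \emph{universal differentiability sets} (UDS). In $\bbR^n$ they can be compact and of Hausdorff, or even Minkowski, dimension one \cite{DM11,DM12,DyM16}.

Pansu \cite{Pan89} extended Rademacher's theorem to Carnot groups, so one can look for small UDS in that setting too. Null UDS were found in Heisenberg groups in \cite{PS17}, and UDS of Hausdorff dimension one for the Carnot-Carath\'eodory (CC) distance were found in all groups of step two in \cite{LPS19}. Pinamonti and Speight \cite[Theorem 1.1]{PS20} then obtained such sets in every group with a ball of uniformly deformable directions (Definition \ref{deform}). They showed that this class contains the model filiform groups (Definition \ref{filiform}), whose step is unbounded. Our purpose is to give a simpler proof of their theorem, which is contained in the following statement. Here $V_1$ is the horizontal layer.

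\begin{theorem}\label{main}
Let $\bbG\neq\bbR$ be a Carnot group. Suppose the CC distance from the identity is differentiable at $\exp(E)$ for all $E$ in a nonempty open subset of $V_1\setminus\{0\}$. Then $\bbG$ contains a UDS of CC Hausdorff dimension one and Haar measure zero.

The hypothesis is satisfied by every Carnot group with a ball of uniformly deformable directions, and by every model filiform group $\bbE_n$, $n\geq2$.
\end{theorem}

We keep the strategy of \cite{Pre90}, which is also that of \cite{DM11,PS17,LPS19,PS20}. After a linear perturbation of $f$, one finds a directional derivative which is almost maximal among those taken at points of a fixed $G_\delta$ set. One then proves differentiability by comparing a line with a curve that makes a small detour. In those papers the maximization is restricted to competitors whose difference quotients satisfy a constraint. Much of the work lies in passing this constraint through an iteration, and in producing a competitor that satisfies it by means of Preiss's mean value lemma.

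We allow all competitors, with directions of any length. A competitor whose difference quotients miss a prescribed value by more than about $2^{-k}$ pays a fixed penalty $\lambda_k$. The maximization then yields a single inequality, valid for every competitor, which can be integrated along a detour. By the Hardy--Littlewood maximal inequality, the total penalty paid along the detour is small enough to be absorbed. No mean value lemma, order relation between competitors, or H\"older estimate for the CC distance is needed. Since only the energy of the detour matters, we can build it from two geodesics. This also removes the explicit construction of curves in filiform groups.

Several ingredients come from earlier work. The iteration is that of the Borwein--Preiss variational principle \cite{BP87}. Lindenstrauss, Preiss and Ti\v{s}er \cite{LPT10,LPT12} found points of differentiability by a variational principle that penalizes difference quotients. Preiss and Speight \cite{PrS15} used that method inside a null $G_\delta$ set, with maximal inequalities controlling the penalties. The relevance of differentiability of the CC distance was recognized in \cite{LPS19}, and Montanari and Morbidelli \cite{MM21} derived it from a submersion property, in particular in filiform groups. The contribution here is the use of indicator functions as penalties and the integral estimate that goes with them. All the auxiliary results we need are proved below, apart from textbook facts recalled in Section \ref{prelim}.

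The paper is arranged as follows. Section \ref{prelim} contains definitions and two estimates. In Section \ref{distance} we construct detours and prove the second part of Theorem \ref{main}. In Section \ref{uds} we define the UDS and show that almost maximality gives differentiability (Theorem \ref{maxdiff}). In Section \ref{construction} we find an almost maximal directional derivative (Proposition \ref{existence}) and complete the proof.

\section{Preliminaries}\label{prelim}

\subsection{Carnot groups and horizontal curves}

A \emph{Carnot group} of step $s$ is a connected, simply connected Lie group $\bbG$ with Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_s$, where $[V_1,V_j]=V_{j+1}$ for $j<s$ and $[V_1,V_s]=0$. We fix an inner product on $\mathfrak g$ and a basis adapted to the layers. Exponential coordinates identify $\bbG$ with $\mathfrak g$, so the identity is $0$. The projection $p\colon\bbG\to V_1$ onto the first layer is a homomorphism.

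For an absolutely continuous curve $\gamma$ in $\bbG$, the \emph{velocity} $\dot\gamma(t)\in\mathfrak g$ is the left translate of $\gamma'(t)$ to the identity. The curve is \emph{horizontal} if $\dot\gamma\in V_1$ almost everywhere, and then $\dot\gamma=(p\circ\gamma)'$. All our curves have locally square integrable velocity. The \emph{CC distance} $d(x,y)$ is the infimum of $\int|\dot\gamma|$ over horizontal curves from $x$ to $y$. We put $d(x)=d(0,x)$. Balls, Lipschitz constants and Hausdorff dimension in $\bbG$ refer to $d$. We use the following standard facts \cite{ABB20,BLU07}.

\begin{enumerate}
\item[(F1)] The metric $d$ is left invariant and induces the usual topology. Closed balls are compact, and any two points are joined by a length minimizing horizontal curve of constant speed. Also $d(\exp(E))=|E|$ for $E\in V_1$, and $|z|\leq Cd(z)$ when $d(z)\leq1$.
\item[(F2)] For real $r\neq0$, the dilation $\delta_r$, which multiplies $V_j$ by $r^j$, is an automorphism that multiplies distances by $|r|$. A ball of radius $r$ has Haar measure $Cr^Q$, where $Q\geq2$ unless $\bbG=\bbR$.
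\item[(F3)] A horizontal curve on a compact interval $J\ni0$ is determined by the pair $(\gamma(0),\dot\gamma)\in\bbG\times L^2(J,V_1)$, which can be arbitrary. Convergence of these pairs implies uniform convergence of the curves.
\end{enumerate}

\subsection{Differentiability}

A homomorphism $L\colon\bbG\to\bbR$ is \emph{$\bbG$-linear} if $L\circ\delta_r=rL$ for $r>0$. For $A\in V_1$, the map $\langle A,p(\cdot)\rangle$ is $\bbG$-linear and $|A|$-Lipschitz. A function $f\colon\bbG\to\bbR$ is \emph{differentiable} at $x$, with differential $L$, if $L$ is $\bbG$-linear and
\[f(xz)=f(x)+L(z)+o(d(z))\qquad\text{as }z\to0.\]
For $E\in V_1$ of any length, the \emph{directional derivative} $Ef(x)$ is the derivative of $t\mapsto f(x\exp(tE))$ at $0$, when this exists. It satisfies $|Ef(x)|\leq\Lip(f)|E|$.

\subsection{Deformable directions and model filiform groups}

The next definition is taken from \cite{PS20}.

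\begin{definition}\label{deform}
A unit vector $E\in V_1$ is \emph{deformable}, with parameters $C_E$, $N_E$ and $\Delta_E\colon(0,\infty)\to(0,\infty)$, if the following is true. Given $0<r<1$, $\eta>0$, $0<\Delta<\Delta_E(\eta)$ and $d(u)\leq1$, some horizontal curve $g\colon\bbR\to\bbG$, consisting of at most $N_E$ pieces of constant velocity, satisfies
\begin{enumerate}
\item $g(t)=\exp(tE)$ for $|t|\geq r$,
\item $g(\zeta)=\delta_{\Delta r}(u)$ for $\zeta=\langle E,p(\delta_{\Delta r}(u))\rangle$,
\item $\Lip(g)\leq1+\eta\Delta$,
\item $|\dot g-E|\leq C_E\Delta$ outside a finite set.
\end{enumerate}
The group has a \emph{ball of uniformly deformable directions} if all vectors in some nonempty open ball of the unit sphere of $V_1$ are deformable with common parameters.
\end{definition}

\begin{definition}\label{filiform}
For $n\geq2$, the Lie algebra of the \emph{model filiform group} $\bbE_n$ has a basis $X_1,\dots,X_n$ with $[X_i,X_1]=X_{i+1}$ for $1<i<n$, all other brackets of basis vectors being zero up to antisymmetry. Its horizontal layer is spanned by $X_1$ and $X_2$.
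\end{definition}

\subsection{Two estimates}

For $0\leq u\in L^1(\bbR)$, let $Mu(\tau)$ be the supremum of the averages of $u$ over compact intervals containing $\tau$. The Hardy--Littlewood maximal inequality \cite[Theorem 2.1.6]{Gra14} states that
\begin{equation}\label{HL}
|\{Mu>\kappa\}|\leq3\|u\|_1/\kappa\qquad\text{for all }\kappa>0.
\end{equation}
The second estimate says that a curve of nearly constant velocity stays near a line.

\begin{lemma}\label{compare}
For each integer $k\geq1$ there is $0<\kappa_k\leq4^{-k}$ with the following property. Let $E\in V_1$ with $|E|\leq2$, and let $\gamma$ be a horizontal curve on the interval $J$ with endpoints $\tau$ and $\tau+t$, where $t\neq0$. If $\int_J|\dot\gamma-E|^2\leq\kappa_k|t|$, then
\[d(\gamma(\tau+t),\gamma(\tau)\exp(tE))\leq2^{-k}|t|.\]
\end{lemma}

\begin{proof}
Replacing $\gamma$ by $a\mapsto\delta_{1/t}(\gamma(\tau)^{-1}\gamma(\tau+at))$, we may assume $\tau=0$, $t=1$ and $\gamma(0)=0$. If no $\kappa_k$ worked, there would be vectors $E_j\to E$ and curves $\gamma_j$ starting at $0$ with $\|\dot\gamma_j-E_j\|_2\to0$ and $d(\gamma_j(1),\exp(E_j))>2^{-k}$. But $\gamma_j(1)$ and $\exp(E_j)$ both tend to $\exp(E)$, by (F3).
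\end{proof}

We fix such numbers $\kappa_k$ and define the penalties
\begin{equation}\label{weights}
\lambda_k:=2^{-k-4}\kappa_k,\qquad k\geq1.
\end{equation}

\section{Detours and differentiability of the CC distance}\label{distance}

\subsection{Differentiability of the distance gives cheap detours}

For $E\in V_1\setminus\{0\}$ and $z\in\bbG$, define
\[c_E(z):=d(\exp(E)z)^2-|E|^2-2\langle E,p(z)\rangle.\]
A horizontal curve $\gamma\colon[0,1]\to\bbG$ from $0$ to $\exp(E)z$ has $\int_0^1\dot\gamma=E+p(z)$. It also has $\int_0^1|\dot\gamma|^2\geq d(\exp(E)z)^2$, with equality for a length minimizer of constant speed. Expanding the square therefore gives
\begin{equation}\label{cost}
c_E(z)=\min_\gamma\int_0^1|\dot\gamma-E|^2\geq0,
\end{equation}
the minimum being over all such curves.

\begin{lemma}\label{detour}
Let $E\in V_1\setminus\{0\}$. Then $d$ is differentiable at $\exp(E)$ if and only if $c_E(z)=o(d(z))$ as $z\to0$. In that case there are horizontal curves $\beta_z\colon\bbR\to\bbG$, for $z\in\bbG$, such that $\beta_z(0)=z$, $\beta_z(t)=\exp(tE)$ for $|t|\geq1$, and
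\[\int_\bbR|\dot\beta_z-E|^2=o(d(z))\qquad\text{as }z\to0.\]
\end{lemma}

\begin{proof}
Since $d(\exp(E))>0$, differentiability of $d$ at $\exp(E)$ is equivalent to that of $d^2$, and hence to differentiability of $c_E$ at $0$. As $c_E\geq0=c_E(0)$, a differential of $c_E$ at $0$ is a nonnegative homomorphism, so it is zero. This proves the equivalence.

Let $\gamma_1$ and $\gamma_2$ attain the minimum in \eqref{cost} for $z$ and $\delta_{-1}(z)$ respectively. For $0\leq t\leq1$ put
\[\beta_z(-t):=\exp(-E)\gamma_1(1-t),\qquad\beta_z(t):=\exp(E)\delta_{-1}(\gamma_2(1-t)),\]
and put $\beta_z(t):=\exp(tE)$ for $|t|\geq1$. Both formulas give $\beta_z(0)=z$, and the two pieces have velocities $\dot\gamma_1(1-t)$ and $\dot\gamma_2(1-t)$. So the integral equals $c_E(z)+c_E(\delta_{-1}(z))=o(d(z))$.
\end{proof}

\subsection{Groups satisfying the hypothesis}

The next two propositions prove the second part of Theorem \ref{main}. The first repeats the short argument of \cite[Proposition 3.1]{PS20}. The second uses the standard linearization of the endpoint map; compare \cite{MM21}.

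\begin{proposition}\label{deformdiff}
If $E$ is deformable, then $d$ is differentiable at $\exp(rE)$ for all $r>0$. Thus a group with a ball of uniformly deformable directions satisfies the hypothesis of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and suppose $0<d(z)<\min\{1,\Delta_E(\eta)/2\}$. Apply Definition \ref{deform} with $r=1/2$, $\Delta=2d(z)$ and $u=\delta_{1/d(z)}(z)$. Then $g(-1)=\exp(-E)$ and $g(\zeta)=z$, where $\zeta=\langle E,p(z)\rangle$ satisfies $|\zeta|\leq d(z)$. Hence
\[d(\exp(E)z)=d(g(-1),g(\zeta))\leq(1+2\eta d(z))(1+\zeta).\]
Squaring gives $c_E(z)\leq4\eta d(z)+O(d(z)^2)$. Since $\eta$ was arbitrary, $d$ is differentiable at $\exp(E)$ by Lemma \ref{detour}. By (F2) it is differentiable at each $\exp(rE)$.
\end{proof}

\begin{proposition}\label{regular}
If $E\in V_1\setminus\{0\}$ and $\sum_{j=0}^{s-1}(\ad E)^jV_1=\mathfrak g$, then $d$ is differentiable at $\exp(E)$. In $\bbE_n$ this applies to all $E=aX_1+bX_2$ with $a\neq0$.
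\end{proposition}

\begin{proof}
Let $P$ be the space of polynomial maps $w\colon[0,1]\to V_1$ of degree less than $s$. For $w\in P$, let $\gamma_w$ start at $0$ and have velocity $E+w$. The curve $t\mapsto\gamma_w(t)\exp(-tE)$ has velocity $e^{t\ad E}w(t)$. So the smooth map $w\mapsto\gamma_w(1)\exp(-E)$ sends $0$ to $0$, and its Euclidean differential there is
\[w\mapsto\int_0^1e^{t\ad E}w(t)\,dt=\sum_{j=0}^{s-1}\frac{(\ad E)^j}{j!}\int_0^1t^jw(t)\,dt.\]
The $s$ moments on the right can be prescribed freely, since the Gram matrix of $1,t,\dots,t^{s-1}$ is invertible. Hence the differential is onto, and the map has a smooth right inverse near $0$ which sends $0$ to $0$. Evaluating it at $\exp(E)z\exp(-E)$ for small $z$, we obtain $w\in P$ with $\gamma_w(1)=\exp(E)z$ and $\|w\|_2=O(|z|)=O(d(z))$. By \eqref{cost}, $c_E(z)=O(d(z)^2)$, so Lemma \ref{detour} applies.

In $\bbE_n$ we have $(\ad E)^jX_2=(-a)^jX_{j+2}$ for $0\leq j\leq n-2$. If $a\neq0$, these vectors and $X_1$ span the Lie algebra.
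\end{proof}

\section{The UDS and almost maximal directional derivatives}\label{uds}

Let $\Gamma$ be the countable family of horizontal curves $\gamma\colon[-1,1]\to\bbG$ for which $\gamma(0)$ has rational coordinates and $\dot\gamma$ is a step function with rational breakpoints and rational coordinates. The pairs $(\gamma(0),\dot\gamma)$, $\gamma\in\Gamma$, are dense in $\bbG\times L^2([-1,1],V_1)$. The following covering argument is standard; see \cite{DM12,LPS19}.

\begin{lemma}\label{small}
If $\bbG\neq\bbR$, the curves of $\Gamma$ lie in a $G_\delta$ set $N$ of Hausdorff dimension one and Haar measure zero.
\end{lemma}

\begin{proof}
Each curve of $\Gamma$ is Lipschitz, so for every $m$ it is covered by $m$ open balls of radius $O(1/m)$. Hence, for each $j\geq1$, all these curves lie in a countable union $U_j$ of open balls whose radii satisfy $\sum_ir_i^{1+1/j}<2^{-j}$. Put $N=\bigcap_jU_j$. For any $\alpha>1$, the $j$th cover has $\sum_ir_i^\alpha<2^{-j}$ once $j$ is large. So $N$ has dimension at most one, and taking $\alpha=Q$ shows that it is null. Finally, $N$ contains a horizontal segment, which is isometric to an interval.
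\end{proof}

\begin{notation}
Fix $N$ as in Lemma \ref{small}. For Lipschitz $f\colon\bbG\to\bbR$, let $D^f$ be the set of $(x,E)\in N\times V_1$ such that $Ef(x)$ exists.
\end{notation}

We define almost maximality only for a directional derivative equal to zero. Subtracting a $\bbG$-linear map will put us in this situation.

\begin{definition}\label{almostmax}
Let $F\colon\bbG\to\bbR$ be $1$-Lipschitz, and let $(x_*,E_*)\in D^F$ satisfy $|E_*|\leq2$ and $E_*F(x_*)=0$. We call $E_*F(x_*)$ \emph{almost maximal} if there are sets $G_1,G_2,\ldots\subset\bbG$ with the following two properties.
\begin{enumerate}
\item[(M1)] Every $(x,E)\in D^F$ satisfies
\[EF(x)\leq2|E-E_*|^2+\sum_{k\geq1}\lambda_k\ind_{\bbG\setminus G_k}(x).\]
\item[(M2)] For all $k\geq1$ and $\rho>0$ there is an open set $W\ni x_*$ such that $G_k$ contains every $x\in W$ for which
\[|F(x\exp(tE_*))-F(x)|\leq3\cdot2^{-k}|t|\qquad\text{whenever }|t|\leq\rho.\]
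\end{enumerate}
\end{definition}

\begin{theorem}\label{maxdiff}
Suppose $E_*F(x_*)$ is almost maximal, $E_*\neq0$, and $d$ is differentiable at $\exp(E_*)$. Then $F$ is differentiable at $x_*$, with differential zero.
\end{theorem}

\begin{proof}
We may assume $F(x_*)=0$. Let $\beta_z$ be the curves given by Lemma \ref{detour} for $E_*$, and set
\[c(z):=\int_\bbR|\dot\beta_z-E_*|^2,\qquad\psi(z):=\limsup_{r\downarrow0}\frac{|F(x_*\delta_r(z))|}{r}.\]
We will prove that
\begin{equation}\label{goal}
\psi(z)\leq9c(z)\qquad\text{for all }z\in\bbG.
\end{equation}
This suffices. Indeed, it gives $\psi(z)=\psi(\delta_r(z))/r\leq9c(\delta_r(z))/r$, which tends to $0$ as $r\downarrow0$. So the $1$-Lipschitz functions $z\mapsto F(x_*\delta_r(z))/r$ tend to zero pointwise, and hence uniformly on the compact set $\{d(z)=1\}$, as required.

\smallskip
\emph{Choice of a curve.}
Fix $z\in\bbG$ and an integer $K\geq1$, and put $\theta=2^{-K}$. Since $E_*F(x_*)=0$, there is $0<\rho\leq1/2$ such that
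\[|F(x_*\exp(tE_*))|<\theta^2|t|/4\qquad\text{for }0<|t|\leq2\rho.\]
Choose an open set $W\ni x_*$ which works in (M2) for this $\rho$ and all $k\leq K$. For every sufficiently small $r\in(0,\rho)$, with $I:=[-r,r]$, the curve $\gamma(t)=x_*\delta_r(\beta_z(t/r))$ satisfies
\begin{enumerate}
\item[(i)] $\gamma(I)\subset W$,
\item[(ii)] $\int_{-1}^1|\dot\gamma-E_*|^2<(c(z)+\theta)r$,
\item[(iii)] $|F(\gamma(t))|<\theta^2|t|/4$ for $r\leq|t|\leq2\rho$,
\item[(iv)] $d(\gamma(0),x_*\delta_r(z))<\theta r$.
\end{enumerate}
Fix such an $r$. By (F3), these are open conditions on $(\gamma(0),\dot\gamma)$, so some curve in $\Gamma$ also satisfies them. From now on $\gamma$ denotes this curve. Define
\[h:=F\circ\gamma,\qquad a:=\int_I|h'|,\qquad b:=\int_{-1}^1|\dot\gamma-E_*|^2,\]
and let $u:=|h'|\ind_I+|\dot\gamma-E_*|^2\ind_{[-1,1]}$, so that $\|u\|_1=a+b$.

\smallskip
\emph{Few points of the curve pay a penalty.}
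We claim that
\begin{equation}\label{good}
\gamma(\tau)\in G_k\qquad\text{if }k\leq K,\quad|\tau|\leq(1-\theta)r\quad\text{and}\quad Mu(\tau)\leq\kappa_k.
\end{equation}
Let $0<|t|\leq\rho$, so that $|\tau+t|\leq2\rho\leq1$. Lemma \ref{compare} gives
\[|F(\gamma(\tau)\exp(tE_*))-h(\tau+t)|\leq2^{-k}|t|.\]
Let $\tau'$ be the point of $I$ nearest to $\tau+t$. Then
\[|h(\tau')-h(\tau)|\leq\kappa_k|\tau'-\tau|\leq2^{-k}|t|.\]
If $\tau'\neq\tau+t$, then $|t|\geq\theta r$, so $r=|\tau'|\leq|\tau+t|\leq2|t|/\theta$ and (iii) yields
\[|h(\tau+t)-h(\tau')|\leq\theta|t|\leq2^{-k}|t|.\]
This last bound is trivial if $\tau'=\tau+t$. Adding the three bounds and using (i) and (M2) proves \eqref{good}. By \eqref{HL}, it follows that for each $k\leq K$ the set $\{\tau\in I:\gamma(\tau)\notin G_k\}$ lies in a set of measure at most $2\theta r+3(a+b)/\kappa_k$.

\smallskip
\emph{Integration of (M1).}
The curve $\gamma$ lies in $N$ and has piecewise constant velocity. So for almost every $\tau$ the pair $(x,E)=(\gamma(\tau),\dot\gamma(\tau))$ belongs to $D^F$, and $EF(x)=h'(\tau)$. The right side of (M1) is nonnegative, so it bounds the positive part $(h')^+$. Integrating and using \eqref{weights}, we obtain
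\begin{align*}
\int_I(h')^+&\leq2b+\sum_{k\leq K}\lambda_k\Big(2\theta r+\frac{3(a+b)}{\kappa_k}\Big)+2r\sum_{k>K}\lambda_k\\
&\leq2b+\frac{a+b}{4}+\theta r.
\end{align*}
By (iii) we have $|h(\pm r)|\leq\theta r/2$, so
\[a=2\int_I(h')^+-h(r)+h(-r)\leq\frac a2+\frac{9b}{2}+3\theta r.\]
Thus $a\leq9b+6\theta r$. Now (iv) and (ii) give
\[|F(x_*\delta_r(z))|\leq|h(0)|+\theta r\leq|h(r)|+a+\theta r\leq(9c(z)+17\theta)r.\]
Letting $r\downarrow0$ and then $K\to\infty$ proves \eqref{goal}.
\end{proof}

\section{Finding an almost maximal directional derivative}\label{construction}

The next proposition makes no assumption on the CC distance, and uses only that $N$ is a $G_\delta$ set.

\begin{proposition}\label{existence}
Let $0<\eta\leq1/10$. Suppose $f\colon\bbG\to\bbR$ has $\Lip(f)\leq\eta^2/3$, and $(x_0,E_0)\in D^f$ with $|E_0|\leq1$. Then there are a $\bbG$-linear map $L$ and a pair $(x_*,E_*)\in D^f$ with $|E_*-E_0|\leq\eta$ such that $F:=f-L$ is $1$-Lipschitz, $E_*F(x_*)=0$, and $E_*F(x_*)$ is almost maximal.
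\end{proposition}

Fix $f$, $\eta$ and $\xi_0:=(x_0,E_0)$ as in the proposition. Write $N=\bigcap_{j\geq1}U_{0,j}$ with $U_{0,j}$ open and decreasing in $j$, and let $B_0:=\bbG$. Define
\[q_t(x,E):=\frac{f(x\exp(tE))-f(x)}{t},\qquad\Phi_0(x,E):=Ef(x)-|E-E_0|^2.\]
The function $\Phi_0$ is bounded above on $D^f$, because $|Ef(x)|\leq|E|$.

\begin{algorithm}\label{alg}
The following choices can be made successively for $k=1,2,\dots$.
\begin{enumerate}
\item Choose $\xi_k=(x_k,E_k)\in D^f$ with
\[\Phi_{k-1}(\xi_k)\geq\max\Big\{\Phi_{k-1}(\xi_{k-1}),\ \sup_{D^f}\Phi_{k-1}-\lambda_k\kappa_k\Big\},\]
and put $m_k:=E_kf(x_k)$.
\item Choose $\rho_k>0$ so that $x_k$ belongs to all the open sets
\[U_{k,j}:=\{x:|q_t(x,E_k)-m_k|<7\cdot2^{-k}\text{ whenever }1/j\leq|t|\leq\rho_k\},\quad j\geq1.\]
\item Choose an open ball $B_k$ centered at $x_k$, of radius at most $2^{-k}$, with
\[\overline{B_k}\subset B_{k-1}\cap U_{0,k}\cap U_{1,k}\cap\dots\cap U_{k,k}.\]
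\item Put $G_k:=B_k\cap\bigcap_jU_{k,j}$ and
\[\Phi_k(x,E):=\Phi_{k-1}(x,E)-\lambda_k\big(|E-E_k|^2+\ind_{\bbG\setminus G_k}(x)\big).\]
\end{enumerate}
\end{algorithm}

\begin{proof}
Only (3) needs justification. Suppose all stages before $l$ are complete and $\xi_l$ has been chosen. For $1\leq k<l$ we have $x_k\in G_k$, so $\Phi_k(\xi_k)=\Phi_{k-1}(\xi_k)$. Using (1) and $\Phi_0\geq\Phi_1\geq\cdots$, we deduce
\begin{equation}\label{chain}
\Phi_{k-1}(\xi_k)\leq\Phi_{l-1}(\xi_l)\leq\Phi_k(\xi_l)\leq\Phi_{k-1}(\xi_l)\leq\Phi_{k-1}(\xi_k)+\lambda_k\kappa_k.
\end{equation}
In particular $\Phi_{k-1}(\xi_l)-\Phi_k(\xi_l)\leq\lambda_k\kappa_k$. Since $\kappa_k<1$, this forces
\begin{equation}\label{close}
x_l\in G_k\quad\text{and}\quad|E_l-E_k|^2\leq\kappa_k\qquad\text{for }1\leq k<l.
\end{equation}
As also $x_l\in N$, the open set that must contain $\overline{B_l}$ contains $x_l$. So $B_l$ can be chosen.
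\end{proof}

\begin{proof}[Proof of Proposition \ref{existence}]
We pass to the limit in Algorithm \ref{alg}.

\smallskip
\emph{Convergence.}
We have $\Phi_0(\xi_l)\geq\Phi_{l-1}(\xi_l)\geq\Phi_0(\xi_0)$. Hence $y:=|E_l-E_0|$ satisfies
\[y^2\leq E_lf(x_l)-E_0f(x_0)\leq\eta^2(2+y)/3,\]
which implies $y\leq\eta$. Put $\lambda_0:=1$, $\Lambda:=\sum_{i\geq0}\lambda_i\leq2$, and
\[\Theta_k(E):=\sum_{i=0}^k\lambda_i|E-E_i|^2,\qquad\Theta(E):=\sum_{i=0}^\infty\lambda_i|E-E_i|^2.\]
On the ball $\{|E-E_0|\leq\eta\}$, the gradients of these functions have norm at most $8\eta\leq4/5$. By \eqref{close}, $\Phi_{k-1}(\xi_l)=m_l-\Theta_{k-1}(E_l)$ for $l\geq k\geq1$. So \eqref{chain} and \eqref{close} give
\[|m_l-m_k|\leq\lambda_k\kappa_k+|E_l-E_k|\leq2\cdot2^{-k}.\]
Therefore $E_k\to E_*$ and $m_k\to m_*$, where
\[|E_*-E_0|\leq\eta,\qquad|E_*-E_k|^2\leq\kappa_k,\qquad|m_*-m_k|\leq2\cdot2^{-k}\quad(k\geq1).\]
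Applying Lemma \ref{compare} to the line $t\mapsto x\exp(tE_*)$ and the vector $E_k$, we get
\begin{equation}\label{transfer}
\big|(q_t(x,E_*)-m_*)-(q_t(x,E_k)-m_k)\big|\leq3\cdot2^{-k}\qquad\text{for }x\in\bbG,\ t\neq0.
\end{equation}

By Algorithm \ref{alg}(3), the balls $\overline{B_k}$ shrink to a point $x_*$, which lies in every $B_k$ and in $U_{i,j}$ whenever $j\geq i$. The sets $U_{i,j}$ decrease in $j$, so $x_*\in N$ and $x_*\in G_k$ for all $k$. By \eqref{transfer}, $|q_t(x_*,E_*)-m_*|<10\cdot2^{-k}$ for $0<|t|\leq\rho_k$. Hence $(x_*,E_*)\in D^f$ and $E_*f(x_*)=m_*$.

\smallskip
\emph{Proof of (M1).}
For $(x,E)\in D^f$ and $l\geq1$, Algorithm \ref{alg}(1) gives
\[\Phi_{l-1}(x,E)\leq m_l-\Theta_{l-1}(E_l)+\lambda_l\kappa_l.\]
Letting $l\to\infty$ yields
\[Ef(x)-\Theta(E)-\sum_{k\geq1}\lambda_k\ind_{\bbG\setminus G_k}(x)\leq E_*f(x_*)-\Theta(E_*).\]
With $A:=\nabla\Theta(E_*)$ we have $\Theta(E)-\Theta(E_*)=\langle A,E-E_*\rangle+\Lambda|E-E_*|^2$. Put $L:=\langle A,p(\cdot)\rangle$ and $F:=f-L$. Then $\Lip(F)\leq\eta^2/3+4/5\leq1$, $D^F=D^f$, and $EF(x)=Ef(x)-\langle A,E\rangle$. The last inequality thus implies
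\[EF(x)-E_*F(x_*)\leq2|E-E_*|^2+\sum_{k\geq1}\lambda_k\ind_{\bbG\setminus G_k}(x).\]
Taking $(x,E)=(x_*,(1+t)E_*)$ gives $tE_*F(x_*)\leq2t^2|E_*|^2$ for all $t\in\bbR$. So $E_*F(x_*)=0$, and (M1) follows.

\smallskip
\emph{Proof of (M2).}
Since $E_*F(x_*)=0$, we have $m_*=\langle A,E_*\rangle$, and hence
\[F(x\exp(tE_*))-F(x)=t\,(q_t(x,E_*)-m_*).\]
Given $k$ and $\rho$, choose $j\geq1/\rho$ and let $W:=B_k\cap U_{k,j}$, an open set containing $x_*$. Suppose $x\in W$ satisfies the inequality in (M2). Then $|q_t(x,E_k)-m_k|<7\cdot2^{-k}$ holds for $0<|t|\leq\rho$ by \eqref{transfer}, and for $\rho<|t|\leq\rho_k$ because $x\in U_{k,j}$. Hence $x\in G_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second part follows from Propositions \ref{deformdiff} and \ref{regular}. For the first, we show that the set $N$ of Lemma \ref{small} is a UDS. By the hypothesis and (F2), there are $E_0\in V_1$ with rational coordinates and $|E_0|\leq1$, and $0<\eta\leq1/10$, such that $E\neq0$ and $d$ is differentiable at $\exp(E)$ whenever $|E-E_0|\leq\eta$.

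Let $f\colon\bbG\to\bbR$ be Lipschitz. After multiplying $f$ by a positive constant, we may assume $\Lip(f)\leq\eta^2/3$. The segment $t\mapsto\exp(tE_0)$, $|t|\leq1$, belongs to $\Gamma$. A Lipschitz function of one variable is differentiable almost everywhere, so $(x_0,E_0)\in D^f$ for some $x_0$ on this segment. Proposition \ref{existence} now provides $L$ and $(x_*,E_*)$, and by Theorem \ref{maxdiff} the function $f-L$ has differential zero at $x_*$. Thus $f$ is differentiable at the point $x_*\in N$.
\end{proof}

\end{document}
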